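\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\re}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dl}{\delta}
\newcommand{\lam}{\lambda}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Ctem}{\mathcal{C}_{tem}}
\newcommand{\cH}{\mathcal{H}}

\title{A Short Proof of Pathwise Uniqueness for the Stochastic Heat Equation with Spatially Inhomogeneous White Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract.}
Neuman proved that the heat equation with multiplicative white noise based on a fractal measure of dimension $\eta$ has the pathwise uniqueness property if the H\"older index of the noise coefficient exceeds $1-\frac{\eta}{2(\eta+1)}$. We give a short, self-contained proof. The idea is to smooth the noise only near the zero set of the process that results from this smoothing. One contraction argument and one use of It\^o's formula then suffice. The proof needs no assumption on the carrying dimension, and under a Frostman condition it includes the boundary value of the index.

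\section{Introduction and Main Results}

This paper concerns the equation
\begin{equation}\label{SHE}
\frac{\partial}{\partial t}u(t,x)=\frac12\Delta u(t,x)+\sigma(t,x,u(t,x))\dot W,\qquad t\ge0,\ x\in\re,
\end{equation}
where $\sigma:\re_+\times\re^2\to\re$ is continuous and $\dot W$ is a white noise based on $\mu(dx)dt$, for a locally finite measure $\mu$ on $\re$. Thus, on a space $(\Omega,\mathcal F,\mathcal F_t,P)$ satisfying the usual hypotheses, $W$ is a continuous orthogonal martingale measure in the sense of Walsh \cite{Walsh}, and the integral $\int_0^t\int_\re H(s,y)W(ds,dy)$ of a predictable field $H$ has quadratic variation $\int_0^t\int_\re H(s,y)^2\mu(dy)ds$. Singular measures and non-Lipschitz coefficients occur together in the theory of catalytic super-Brownian motion, where $\mu$ is the catalyst and $\sigma=\sqrt u$ (see \cite{Z05}).

For Lipschitz $\sigma$, uniqueness is classical when $\mu$ is Lebesgue measure \cite{Walsh,Shiga}, and is due to Z\"ahle \cite{Z04} for fractal $\mu$. Mytnik, Perkins and Sturm \cite{MPS} adapted the Yamada--Watanabe method \cite{YW} to heat equations with H\"older coefficients and colored noise. For $\mu(dx)=dx$, Mytnik and Perkins \cite{MP} obtained pathwise uniqueness for every H\"older index above $3/4$, and Mueller, Mytnik and Perkins \cite{MMP} gave counterexamples below $3/4$. Li, Xiong and Yang \cite{LXY} recently found a much shorter proof for $\mu(dx)=dx$, which includes the index $3/4$. The fractal case was treated by Neuman \cite{N}, by an extension of the method of \cite{MP}. To state his theorem we need some terminology.

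\paragraph{Notation.}
Put $|f|_\lam=\sup_x e^{-\lam|x|}|f(x)|$. The space $\Ctem$ consists of the continuous functions on $\re$ with $|f|_\lam<\infty$ for all $\lam>0$, topologized by these norms. We write $G_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$, $G_tf=G_t*f$ and $G_0f=f$. The norm of $L^q(P)$ is $\|\cdot\|_q$, and $\langle f_1,f_2\rangle=\int_\re f_1f_2\,dx$.

\begin{definition}
A \emph{solution} of (\ref{SHE}) with initial condition $u_0\in\Ctem$ is an adapted process $u$ with paths a.s.\ in $\mathcal C(\re_+,\Ctem)$ such that, for each $(t,x)$,
\begin{equation}\label{mild}
u(t,x)=G_tu_0(x)+\int_0^t\!\int_\re G_{t-s}(x-y)\sigma(s,y,u(s,y))W(ds,dy)\quad\text{a.s.}
\end{equation}
\emph{Pathwise uniqueness} means that two solutions with the same noise and the same deterministic initial condition are indistinguishable.
\end{definition}

The assumptions on $\sigma$ are those of \cite{N}: there are $\gamma,R_1,R_2>0$, and for each $T>0$ a constant $R_0(T)$, such that for $t\le T$ and $x,a,b\in\re$,
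\begin{align}
|\sigma(t,x,a)|&\le R_0(T)(1+|a|),\label{grow}\\
|\sigma(t,x,a)-\sigma(t,x,b)|&\le R_0(T)e^{R_1|x|}(1+|a|+|b|)^{R_2}|a-b|^\gamma.\label{hold}
\end{align}
For $\eta\in(0,1)$, let $M_f^\eta(\re)$ be the set of finite measures $\mu$ such that
\begin{itemize}
\item[\textbf{(i)}] $\sup_x\int_\re|x-y|^{-\alpha}\mu(dy)<\infty$ for every $\alpha\in(0,\eta)$;
\item[\textbf{(ii)}] $\mu$ has carrying dimension $\eta$, that is, $\eta$ is the least Hausdorff dimension of a Borel set of full $\mu$-measure.
\end{itemize}

\begin{theorem}[Neuman \cite{N}]\label{thm-N}
Let $\eta\in(0,1)$ and $\mu\in M_f^\eta(\re)$. If $\sigma$ satisfies (\ref{grow}) and (\ref{hold}) with
\[
\gamma>1-\frac{\eta}{2(\eta+1)},
\]
then (\ref{SHE}) has the pathwise uniqueness property.
\end{theorem}

We obtain this theorem as a case of the following one.

\begin{theorem}\label{thm-F}
Let $\alpha\in(0,1]$, and let $\mu$ be a Borel measure, not necessarily finite, with
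\begin{equation}\label{frost}
\sup_{x\in\re}\ \sup_{0<r\le1}r^{-\alpha}\mu([x-r,x+r])<\infty.
\end{equation}
If $\sigma$ satisfies (\ref{grow}) and (\ref{hold}) with
\begin{equation}\label{index}
\gamma\ge1-\frac{\alpha}{2(\alpha+1)},
\end{equation}
then (\ref{SHE}) has the pathwise uniqueness property.
\end{theorem}

\begin{remark}
Condition (ii) will not be used. It is noted in \cite{N} that without (ii) the proof given there requires $\gamma>1-\eta/4$. For $\mu(dx)=dx$ and $\alpha=1$, Theorem \ref{thm-F} gives the pathwise uniqueness theorems of \cite{MP} and \cite{LXY} for equations without drift.
\end{remark}

Here is the idea of the proof. The difference $u$ of two solutions is driven by a noise $D\dot W$ with $|D|\lesssim|u|^\gamma$. We approximate $u$ by the solution $z$ of
\begin{equation}\label{idea}
\frac{\partial z}{\partial t}=\frac12\Delta z+\big(1-\theta(z/\dl)\big)D\dot W+G_h*\big(\theta(z/\dl)D\dot W\big),\qquad z(0,\cdot)=0,
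\end{equation}
where $\theta$ is a Lipschitz cutoff equal to $1$ near the origin and $\dl,h$ are small. The rough part of the noise in (\ref{idea}) is switched off near the zero set of $z$, so it contributes nothing to the local time term in the Yamada--Watanabe argument for $z$. The error $u-z$ is generated only where $z$ is small, and a second moment estimate shows that it is of order $\dl$.

Several ingredients come from earlier work. The approximation of the absolute value is from \cite{YW}, and its application to a mollified field integrated against a test function is from \cite{MPS}. The localization, and the idea of writing $u$ as a more regular field plus a small remainder, appear in \cite{MP,N}, and \cite{N} mollifies with the heat kernel. Most of the work in \cite{MP,N} goes into an induction on the regularity of $u$ near its zeros, followed by a covering argument. Neither is needed here.

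The closest earlier proof is that of \cite{LXY}, which already replaces this regularity theory by a comparison with an auxiliary equation, and which reaches the boundary index by improving an $O(\cdot)$ bound to an $o(\cdot)$ bound, as we also do. There, time is cut into short intervals, a linear equation with a random coefficient is solved on each of them, and the errors are summed. The $L^1$ bound for the linear equation rests on a positivity theorem, proved by It\^o's formula for a family of equations with regularized noise and a passage to the white noise limit. With (\ref{idea}) there is no partition of time, no positivity or comparison theorem, and no second family of equations. Moreover, the small-scale structure of $\mu$ enters only through one heat kernel bound. Auxiliary equations whose noise is modified through a cutoff also appear, for a different purpose, in Han's work \cite{Han} on uniqueness in law.

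Section \ref{sec-proof} reduces both theorems to the existence of a suitable splitting of the noise. Section \ref{sec-heur} explains the exponent, Section \ref{sec-ver} constructs the splitting, and Section \ref{sec-kernel} proves the routine bounds on stochastic convolutions. Only textbook results are used without proof.

\section{Proof of Theorems \ref{thm-N} and \ref{thm-F}}\label{sec-proof}

\paragraph{Proof of Theorem \ref{thm-N}.}
Choose $\alpha\in(0,\eta)$ so close to $\eta$ that (\ref{index}) holds. Since
\[
\mu([x-r,x+r])\le r^\alpha\int_\re|x-y|^{-\alpha}\mu(dy),
\]
condition (i) implies (\ref{frost}), and Theorem \ref{thm-F} applies. \qed

\paragraph{Proof of Theorem \ref{thm-F}.}
Let $u^1,u^2$ be solutions with the same noise and initial condition $u_0$. For an integer $K>|u_0|_1$, put
\[
T_K=K\wedge\inf\{t\ge0:\ |u^1(t,\cdot)|_1\vee|u^2(t,\cdot)|_1\ge K\}.
\]
These stopping times increase to infinity a.s., so it is enough to fix $K$ and show that $u^1=u^2$ up to time $T_K$. From now on all fields are indexed by $[0,K]\times\re$. Define the predictable field
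\[
D(s,y)=\ind_{\{s\le T_K\}}\big(\sigma(s,y,u^1(s,y))-\sigma(s,y,u^2(s,y))\big).
\]
With $R=1+R_1+R_2$, conditions (\ref{grow}) and (\ref{hold}) give
\begin{equation}\label{D0}
|D(s,y)|\le Ce^{R|y|}\big(1\wedge|u^1(s,y)-u^2(s,y)|\big)^\gamma.
\end{equation}
Nothing else about $\sigma$ will be used. Since (\ref{D0}) remains true when $\gamma$ is decreased, we may assume that
\begin{equation}\label{gamma}
\gamma=1-\frac{\alpha}{2(\alpha+1)}.
\end{equation}

\paragraph{Convention.}
The letter $C$ stands for finite constants which may depend on $\mu,\sigma,\alpha,K$ and a moment exponent $q$, but not on the space-time point or on the parameters $\dl,h,\eps,\beta$ below. Constants $C_\dl$ may in addition depend on $\dl$.

\paragraph{Notation.}
Let $\lam=R/(1-\gamma)$ and $g(x)=e^{\lam|x|}$, so that $e^{R|x|}=g(x)^{1-\gamma}$. For a random field $H$, set
\[
[H]_q=\sup_{t\le K,\ x\in\re}\frac{\|H(t,x)\|_q}{g(x)}.
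\]
Let $\cH$ be the space of predictable fields $H$ such that $|H|/g$ is bounded by a deterministic constant. For $H\in\cH$ and $h\in[0,1]$, define
\[
S_hH(t,x)=\int_0^t\!\int_\re G_{t-s+h}(x-y)H(s,y)W(ds,dy).
\]
The following standard facts are proved in Section \ref{sec-kernel}.

\begin{lemma}\label{lem-S}
Let $H\in\cH$, $h\in[0,1]$ and $q\ge2$. Then $S_hH$ has a continuous adapted version, which we always use, and the following hold.
\begin{itemize}
\item[\textbf{(a)}] $[S_hH]_q\le C[H]_q$ and $[S_0H-S_hH]_q\le Ch^{\alpha/4}[H]_q$.
\item[\textbf{(b)}] $\|S_hH(t,x+b)-S_hH(t,x)\|_q\le C|b|^{\alpha/2}g(x)[H]_q$ for $|b|\le1$.
\item[\textbf{(c)}] $[e^{-\beta t}S_hH]_2\le C\beta^{-\alpha/4}[e^{-\beta t}H]_2$ for $\beta>0$, where $t$ denotes the time variable.
\item[\textbf{(d)}] For $\rho\in\mathcal C_c^\infty(\re)$, a.s.\ for all $t\le K$,
\[
\langle S_hH(t,\cdot),\rho\rangle=\frac12\int_0^t\langle S_hH(s,\cdot),\rho''\rangle ds+\int_0^t\!\int_\re G_h\rho(y)H(s,y)W(ds,dy).
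\]
\end{itemize}
\end{lemma}

By (\ref{D0}), $D\in\cH$. Put $u=S_0D$. By (\ref{mild}), stopping and continuity, a.s.\ $u=u^1-u^2$ on $[0,T_K]\times\re$. As $D$ vanishes after $T_K$, we get from (\ref{D0})
\begin{equation}\label{D}
|D|\le Cg\quad\text{and}\quad|D|\le Cg^{1-\gamma}|u|^\gamma\qquad\text{on }[0,K]\times\re.
\end{equation}
We must show that $u\equiv0$. To each $\dl\in(0,1]$ we attach the smoothing time $h=\dl^{2/(\alpha+1)}$. By (\ref{gamma}),
\begin{equation}\label{scales}
h^{\alpha/4}=\dl^{1-\gamma},\qquad \dl h^{1/2}=\dl^{2\gamma}.
\end{equation}

\begin{proposition}\label{prop}
Suppose that for each $\dl\in(0,1]$ we can write $D=A_\dl+B_\dl$, with $A_\dl,B_\dl\in\cH$, in such a way that
\begin{equation}\label{H1}
A_\dl=0\quad\text{wherever}\quad|S_0A_\dl+S_hB_\dl|\le2\dl g,
\end{equation}
and
\begin{equation}\label{H2}
\sup_{\dl}\dl^{-\gamma}[B_\dl]_2<\infty,\qquad
\lim_{\dl\downarrow0}\dl^{-\gamma}\|B_\dl(s,y)\|_2=0\quad\text{for every }(s,y).
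\end{equation}
Then $u\equiv0$ a.s.
\end{proposition}

\begin{proof}
Fix $\dl$, drop it from the subscripts, and put $z=S_0A+S_hB$. We use three auxiliary functions. Define $\phi\in\mathcal C^2(\re)$ by $\phi(0)=\phi'(0)=0$ and $\phi''(a)=2\dl^{-2}(\dl-|a|)_+$. Then
\begin{equation}\label{phi}
(|a|-\dl)_+\le\phi(a)\le|a|,\qquad|\phi'|\le1,\qquad0\le\phi''\le2\dl^{-1}\ind_{[-\dl,\dl]}.
\end{equation}
Let $\Psi(x)=1/\cosh(3\lam x)$. Then
\begin{equation}\label{Psi}
|\Psi'|+|\Psi''|\le C\Psi,\qquad\Psi(x)\le e^{3\lam|x-y|}\Psi(y),\qquad\int_\re g^2\Psi\,dx+\int_\re g^2\Psi\,d\mu<\infty,
\end{equation}
the last bound because $g^2\Psi\le2/g$ and, by (\ref{frost}), unit intervals have bounded $\mu$-mass. Finally, for $\eps\in(0,1/2]$, let $\rho_\eps$ be a smooth probability density, supported in $[-\eps,\eps]$ and bounded by $1/\eps$.

\medskip\noindent\emph{Step 1: It\^o's formula.}
Let $z_\eps(t,\cdot)=\rho_\eps*z(t,\cdot)$. By Lemma \ref{lem-S}(d), for each $x$,
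\[
z_\eps(t,x)=\frac12\int_0^t\Delta z_\eps(s,x)ds+\int_0^t\!\int_\re\big(\rho_\eps(x-y)A(s,y)+G_h\rho_\eps(x-y)B(s,y)\big)W(ds,dy).
\]
The last term is a square integrable martingale, since $A,B\in\cH$. Apply It\^o's formula to $\phi(z_\eps(t,x))$, take expectations and integrate against $\Psi(x)dx$. By the convexity of $\phi$, the drift satisfies
\[
\langle\phi'(z_\eps)\Delta z_\eps,\Psi\rangle\le\langle\Delta(\phi(z_\eps)),\Psi\rangle=\langle\phi(z_\eps),\Psi''\rangle\le C\langle\phi(z_\eps),\Psi\rangle.
\]
To justify Fubini's theorem and the integration by parts, note that $z_\eps$ and its first two spatial derivatives have finite norm $[\,\cdot\,]_2$, by Lemma \ref{lem-S}(a). Hence $\phi(z_\eps)$ and its first two spatial derivatives are integrable against $\Psi(x)dx\,ds\,dP$. Using $\frac12(a+b)^2\le a^2+b^2$ in the It\^o correction, and then Gronwall's lemma, we obtain
\begin{equation}\label{ito}
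E\langle\phi(z_\eps(t,\cdot)),\Psi\rangle\le C(I_1+I_2),\qquad t\le K,
\end{equation}
where
\begin{align*}
I_1&=E\int_0^K\!\!\int_\re\!\int_\re\phi''(z_\eps(s,x))\,\rho_\eps(x-y)^2A(s,y)^2\,\Psi(x)\,dx\,\mu(dy)\,ds,\\
I_2&=E\int_0^K\!\!\int_\re\!\int_\re\phi''(z_\eps(s,x))\,\big(G_h\rho_\eps(x-y)\big)^2B(s,y)^2\,\Psi(x)\,dx\,\mu(dy)\,ds.
\end{align*}

\medskip\noindent\emph{Step 2: the rough part.}
By (\ref{phi}) and (\ref{H1}), the integrand of $I_1$ vanishes unless $|x-y|\le\eps$, $|z_\eps(s,x)|\le\dl$ and $|z(s,y)|>2\dl g(y)$. Since $g\ge1$, in that case
\begin{equation}\label{gap}
|z_\eps(s,x)-z(s,y)|>\dl g(y).
\end{equation}
For $|x-y|\le\eps$, Lemma \ref{lem-S}(b) with $q=4/\alpha$ gives
\[
\|z_\eps(s,x)-z(s,y)\|_q\le\sup_{|b|\le2\eps}\|z(s,y+b)-z(s,y)\|_q\le C_\dl\,\eps^{\alpha/2}g(y).
\]
By Markov's inequality, the event (\ref{gap}) has probability at most $C_\dl\eps^2$. Moreover $\phi''\le2/\dl$, $A^2\le C_\dl g^2$ and $\int_\re\rho_\eps(x-y)^2\Psi(x)dx\le C\eps^{-1}\Psi(y)$. Therefore
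\begin{equation}\label{I1}
I_1\le C_\dl\,\eps\int_\re g^2\Psi\,d\mu\longrightarrow0\qquad\text{as }\eps\downarrow0.
\end{equation}

\medskip\noindent\emph{Step 3: the smoothed part.}
We have $0\le G_h\rho_\eps\le h^{-1/2}$ and $\int_\re G_h\rho_\eps(x)e^{3\lam|x|}dx\le C$. So (\ref{Psi}) gives $\int_\re(G_h\rho_\eps(x-y))^2\Psi(x)dx\le Ch^{-1/2}\Psi(y)$, and
\begin{equation}\label{I2}
I_2\le\frac{C}{\dl h^{1/2}}\int_0^K\!\!\int_\re\|B(s,y)\|_2^2\,\Psi(y)\,\mu(dy)\,ds.
\end{equation}

\medskip\noindent\emph{Step 4: the limits.}
Since $z$ is continuous, $z_\eps\to z$ pointwise as $\eps\downarrow0$. Fatou's lemma, together with (\ref{scales}), (\ref{phi}), (\ref{ito}), (\ref{I1}) and (\ref{I2}), yields
\[
E\langle|z(t,\cdot)|,\Psi\rangle\le C\dl+C\int_0^K\!\!\int_\re\dl^{-2\gamma}\|B(s,y)\|_2^2\,\Psi(y)\,\mu(dy)\,ds.
\]
Now let $\dl\downarrow0$. By (\ref{H2}), the integrand tends to zero and is dominated by a fixed multiple of $g^2\Psi$. So the right side tends to zero. On the other hand $u-z=S_0B-S_hB$, so Lemma \ref{lem-S}(a), (\ref{scales}) and (\ref{H2}) give
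\[
E\langle|u(t,\cdot)-z(t,\cdot)|,\Psi\rangle\le C[u-z]_2\le C\dl^{1-\gamma}[B]_2\longrightarrow0.
\]
Thus $E\langle|u(t,\cdot)|,\Psi\rangle=0$ for every $t\le K$. As $u$ is continuous, $u\equiv0$ a.s.
\end{proof}

To finish the proof of Theorem \ref{thm-F} it remains to find a splitting that satisfies (\ref{H1}) and (\ref{H2}). This is done in Section \ref{sec-ver}.

\section{Heuristics for the Hypotheses of Proposition \ref{prop}}\label{sec-heur}

This section is only motivation, and we ignore the weight $g$ in it. The choice $A=0$, $B=D$ satisfies (\ref{H1}) and gives the usual mollification $z=G_hu$. Its drawback is that $u-z$ is then fed by the noise everywhere, including the places where $u$ is large. Smallness of $z$ does not readily imply smallness of $u$, and this is what calls for a regularity theory.

We instead put into $B$ little more than (\ref{H1}) forces us to, namely the part of $D$ that lives where $|z|\lesssim\dl$. If $u-z$ is of order $\dl$, then $|u|\lesssim\dl$ on the support of $B$, and so $|B|\lesssim\dl^\gamma$. By Lemma \ref{lem-S}(a), $u-z$ is then of order $h^{\alpha/4}\dl^\gamma$. The estimate closes if
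\[
h^{\alpha/4}\le\dl^{1-\gamma}.
\]
The bound (\ref{I2}) is then of order $\dl^{2\gamma-1}h^{-1/2}$, which stays bounded if
\[
h^{1/2}\ge\dl^{2\gamma-1}.
\]
The two requirements are compatible exactly when $\alpha(2\gamma-1)\ge2(1-\gamma)$, which is (\ref{index}). In the case of equality an extra factor $o(1)$ is needed. It comes from the fact that $B$ vanishes unless $u$ is both small and nonzero.

\section{Verification of the Hypotheses of Proposition \ref{prop}}\label{sec-ver}

Let $\theta(a)=1\wedge(3-|a|)_+$. This function is $1$-Lipschitz, equals $1$ on $[-2,2]$ and vanishes outside $(-3,3)$. The next lemma solves a weighted form of (\ref{idea}).

\begin{lemma}\label{lem-fix}
For each $\dl\in(0,1]$ there is $B\in\cH$ such that
\begin{equation}\label{fix}
B=\theta\Big(\frac{z}{\dl g}\Big)D,\qquad\text{where}\quad z=u-(S_0-S_h)B.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal X\subset\cH$ be the set of predictable fields $B$ with $|B|\le|D|$. We identify fields that agree a.s.\ at each point; such fields have the same stochastic integrals. For $\beta>0$, the metric $d(B_1,B_2)=[e^{-\beta t}(B_1-B_2)]_2$ makes $\mathcal X$ complete. Indeed, a sequence with summable consecutive distances converges a.s.\ at each point, and its pointwise upper limit belongs to $\mathcal X$ and is its limit for $d$.

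Define $\Gamma:\mathcal X\to\mathcal X$ by
\[
\Gamma(B)=\theta\Big(\frac{u-(S_0-S_h)B}{\dl g}\Big)D.
\]
Since $|D|\le Cg$, we have $|\Gamma(B_1)-\Gamma(B_2)|\le C\dl^{-1}|(S_0-S_h)(B_1-B_2)|$. By Lemma \ref{lem-S}(c),
\[
d(\Gamma(B_1),\Gamma(B_2))\le C\dl^{-1}\beta^{-\alpha/4}d(B_1,B_2).
\]
For large $\beta$, $\Gamma$ is a contraction and has a fixed point $B$. Replacing $B$ by its version $\Gamma(B)$ makes (\ref{fix}) hold at all points simultaneously.
\end{proof}

Let $B=B_\dl$ and $z$ be as in Lemma \ref{lem-fix}, and put $A_\dl=D-B_\dl$.

\paragraph{Proof of (\ref{H1}).}
Since $u=S_0D$, we have $z=S_0A_\dl+S_hB_\dl$. Where $|z|\le2\dl g$, (\ref{fix}) gives $B_\dl=D$, that is, $A_\dl=0$. \qed

\paragraph{Proof of (\ref{H2}).}
Set
\[
V=3+\frac{|u-z|}{\dl g},\qquad M=\sup_{s,y}\|V(s,y)\|_2.
\]
By Lemma \ref{lem-S}(a) and (\ref{scales}),
\begin{equation}\label{M}
M\le3+C\dl^{-1}h^{\alpha/4}[B]_2=3+C\dl^{-\gamma}[B]_2<\infty.
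\end{equation}
At a point where $B\ne0$ we have $|z|\le3\dl g$, and hence $|u|\le\dl gV$. At such a point also $D\ne0$, and hence $u\ne0$ by (\ref{D}). Using (\ref{D}) once more, we get
\[
|B|\le C\dl^\gamma g\,V^\gamma\,\ind_{\{0<|u|\le\dl gV\}}.
\]
H\"older's inequality now gives
\begin{equation}\label{B}
\dl^{-\gamma}\|B(s,y)\|_2\le Cg(y)M^\gamma\,P\big(0<|u(s,y)|\le\dl g(y)V(s,y)\big)^{(1-\gamma)/2}.
\end{equation}
In particular $\dl^{-\gamma}[B]_2\le CM^\gamma$, so that $M\le3+CM^\gamma$ by (\ref{M}). Since $M$ is finite and $\gamma<1$, $M$ is bounded uniformly in $\dl$. This proves the first assertion of (\ref{H2}).

By Chebyshev's inequality, the probability in (\ref{B}) is at most
\[
P\big(0<|u(s,y)|\le\dl^{1/2}g(y)\big)+\dl M^2.
\]
This tends to zero as $\dl\downarrow0$, because $u$ does not depend on $\dl$. The second assertion follows. \qed

\medskip
Proposition \ref{prop} now gives $u\equiv0$, which proves Theorem \ref{thm-F}.

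\section{Integral Bounds for the Heat Kernel and Proof of Lemma \ref{lem-S}}\label{sec-kernel}

Estimates of the following kind are well known (compare \cite{Z04} and \cite{N}). We prove them in the form needed above.

\paragraph{Notation.}
For a Borel function $f$ on $\re$, let
\[
N(f)=\sup_{x\in\re}\Big(\int_\re f(x-y)^2e^{2\lam|x-y|}\mu(dy)\Big)^{1/2}.
\]
Then $N$ satisfies Minkowski's inequality, and $N(f(\cdot+b))\le e^\lam N(f)$ for $|b|\le1$.

\begin{lemma}\label{lem-G}
For $0<s\le K+1$, $a\in[0,1]$ and $|b|\le1$,
\[
N(G_s)^2\le Cs^{\alpha/2-1},\qquad
N\big(G_{s+a}(\cdot+b)-G_s\big)^2\le Cs^{\alpha/2-1}\Big(1\wedge\frac{a+b^2}{s}\Big).
\]
\end{lemma}

\begin{proof}
Let $0<s\le K+2$ and $k\in\{0,1,2\}$. Since $2\lam|x|\le x^2/(4s)+4\lam^2s$, the $k$-th spatial derivative of $G_s$ satisfies
\[
G_s^{(k)}(x)^2e^{2\lam|x|}\le Cs^{-1-k}e^{-x^2/(2s)}e^{2\lam|x|}\le Cs^{-1-k}e^{-x^2/(4s)}.
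\]
By (\ref{frost}), each set $\{y:\ j\sqrt s\le|x-y|<(j+1)\sqrt s\}$ has $\mu$-mass at most $Cs^{\alpha/2}$. Summing over $j\ge0$ gives
\begin{equation}\label{Gk}
N(G_s^{(k)})^2\le Cs^{\alpha/2-1-k}.
\end{equation}
The case $k=0$ is the first bound. By the triangle inequality it also gives the second bound when $a+b^2>s$. When $a+b^2\le s$, write
\[
G_{s+a}(\cdot+b)-G_s=\int_0^bG'_{s+a}(\cdot+v)\,dv+\frac12\int_0^aG''_{s+v}\,dv.
\]
By (\ref{Gk}), the value of $N^2$ on this function is at most $Cs^{\alpha/2-1}(b^2/s+a^2/s^2)$, and $a^2/s^2\le a/s$.
\end{proof}

Both bounds in Lemma \ref{lem-G} are decreasing in $s$. Integrating them, and splitting the second integral at $s=a+b^2$, we find that for $h,a\in[0,1]$, $|b|\le1$ and $t\le K$,
\begin{equation}\label{Gint}
\int_0^tN(G_{s+h})^2ds\le Ct^{\alpha/2},\qquad
\int_0^KN\big(G_{s+h+a}(\cdot+b)-G_{s+h}\big)^2ds\le C(a+b^2)^{\alpha/2}.
\end{equation}

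\paragraph{Proof of Lemma \ref{lem-S}.}
Let $f_s(x)$ be a deterministic Borel function of $(s,x)$. The Burkholder--Davis--Gundy and Minkowski inequalities, with $g(y)\le g(x)e^{\lam|x-y|}$, give
\begin{equation}\label{BDG}
\begin{split}
\Big\|\int_0^K\!\!\int_\re f_s(x-y)H(s,y)W(ds,dy)\Big\|_q^2
&\le C\int_0^K\!\!\int_\re f_s(x-y)^2\|H(s,y)\|_q^2\,\mu(dy)\,ds\\
&\le Cg(x)^2[H]_q^2\int_0^KN(f_s)^2ds,
\end{split}
\end{equation}
whenever the last integral is finite.

(a) Apply (\ref{BDG}) with $f_s=\ind_{\{s<t\}}G_{t-s+h}$ and with $f_s=\ind_{\{s<t\}}(G_{t-s}-G_{t-s+h})$, and use (\ref{Gint}).

(b) Let $a\in[0,1]$, $t+a\le K$ and $|b|\le1$. Take
\[
f_s=\ind_{\{s<t+a\}}G_{t+a-s+h}(\cdot+b)-\ind_{\{s<t\}}G_{t-s+h}.
\]
The second bound in (\ref{Gint}) controls the range $s<t$, and the first controls $t\le s<t+a$. Hence
\[
\|S_hH(t+a,x+b)-S_hH(t,x)\|_q\le C(a+b^2)^{\alpha/4}g(x)[H]_q.
\]
The case $a=0$ is (b). Since $[H]_q<\infty$ for every $q$, Kolmogorov's criterion provides a continuous version. It is adapted because the filtration is complete.

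(c) Apply (\ref{BDG}) to the field $e^{-\beta s}H(s,y)$, with $f_s=\ind_{\{s<t\}}e^{-\beta(t-s)}G_{t-s+h}$. By Lemma \ref{lem-G},
\[
\int_0^KN(f_s)^2ds\le C\int_0^\infty e^{-2\beta s}s^{\alpha/2-1}ds\le C\beta^{-\alpha/2}.
\]

(d) The stochastic Fubini theorem \cite[Theorem 2.6]{Walsh} allows one to interchange integration against $W$ with integration against a finite measure $\nu$, provided the integrand is jointly measurable, predictable, and square integrable for $d\nu\,\mu(dy)\,ds\,dP$. With $\nu$ equal to Lebesgue measure on the support of $\rho$, it gives
\begin{equation}\label{fub}
\langle S_hH(t,\cdot),\rho\rangle=\int_0^t\!\int_\re G_{t-s+h}\rho(y)H(s,y)W(ds,dy).
\end{equation}
Insert $G_{t-s+h}\rho=G_h\rho+\frac12\int_s^tG_{\tau-s+h}\rho''\,d\tau$, interchange the $d\tau$ and $W$ integrals, and use (\ref{fub}) with $(\tau,\rho'')$ in place of $(t,\rho)$. This gives (d) for each fixed $t$, and then for all $t$ by continuity. For both interchanges the square integrability follows from the first bound in (\ref{Gint}). For the second interchange we also use $(G_r\rho''(y))^2\le\langle\rho'',\rho''\rangle\int_{\operatorname{supp}\rho}G_r(x-y)^2dx$. \qed

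\end{document}
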